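\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pb}{\bar{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\title{GDoF of the MISO BC with Partial CSIT:\\ A Short Proof without Aligned Image Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davoodi, Yuan and Jafar found the sum generalized degrees of freedom (GDoF) of the two user MISO broadcast channel when every link has its own strength and its own level of transmitter uncertainty. We give a short, self-contained proof of their theorem. The outer bound is derived directly on the Gaussian channel, by comparing the output entropies of both receivers with one potential of the codebook. Achievability follows from one precoder that serves all parameter values. Real and complex channels are treated together, and the same arguments prove the symmetric $K$ user extension.
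\end{abstract}

\section{Introduction}
The high SNR capacity of the MISO broadcast channel (BC) depends sharply on the channel state information at the transmitter (CSIT). With two transmit antennas and two users, perfect CSIT gives two degrees of freedom (DoF). Lapidoth, Shamai and Wigger \cite{LSW} conjectured that only one survives under finite precision CSIT, and Davoodi and Jafar \cite{AIS} proved this by introducing aligned image sets (AIS). Davoodi, Yuan and Jafar \cite{DYJ} then covered the ground between the two extremes. They found the sum GDoF for arbitrary strength and CSIT exponents on all four links, and for a symmetric family with $K$ users. The journal version of their work \cite{DYJ18} treats the two user GDoF region.

The outer bound of \cite{DYJ} has four stages. First, the Gaussian channel is replaced by a deterministic channel with bounded integer inputs, a reduction whose justification is taken from \cite{AIS}. Second, the codeword is made a function of its image at one receiver. Third, the probability that two images align at the other receiver is estimated. Fourth, these probabilities are summed to bound the expected size of an aligned image set. Later work has carried the method to MIMO networks and sum-set inequalities \cite{Sumset,MIMOIC,SLS}, and retains the deterministic model and the counting argument. We know of no earlier proof of this outer bound that avoids them. On the achievability side, \cite{DYJ} divides the parameters into three regimes and designs a four-layer scheme for each.

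This work shortens both halves. For the outer bound we attach to the code a single number $J$, which measures how widely the codewords are spread as seen by Receiver 1. Gibbs' inequality bounds the entropy at Receiver 1 from above in terms of $J$. Jensen's inequality and one scalar integral bound the entropy at Receiver 2 from below in terms of $J$. Nothing is quantized or counted, and no functional dependence or peak power constraint has to be arranged. For achievability, a suitable scaling of the zero-forcing vectors removes the three regimes and one of the layers.

The theorems belong to \cite{DYJ}, and several ideas in our proof also have earlier sources. The reason the outer bound holds is the one found in \cite{AIS}: two codewords align with probability inversely proportional to their distance, and this can be averaged inside a logarithm. Our scalar integral is a continuous form of that estimate. Comparing a random projection with an inverse-distance potential is Kaufman's method for Marstrand's projection theorem \cite{Kaufman}. Hunt and Kaloshin \cite{HK} applied it to the dimensions of measures, including information dimension, and Falconer \cite{Falconer} uses truncated kernels similar to ours. Bounding an entropy through an auxiliary output density is the duality technique of, e.g., \cite{LM}. Superposing a common message on zero-forced private messages is standard rate splitting \cite{YKGY,GJ,DYJ}. Our contribution is to combine these ideas into a direct proof, which uses only textbook facts of information theory. Section \ref{sec:results} states the results, and Sections \ref{sec:proof1} and \ref{sec:proof2} prove them.

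\section{System Model}
We use the model of \cite{DYJ}.

\subsection{The Channel}
Signals take values in $\F=\mathbb{R}$ or $\F=\mathbb{C}$. Set $\kappa=1$ in the real case and $\kappa=2$ in the complex case. Densities and integrals refer to Lebesgue measure on $\F$, and complex Gaussians are circularly symmetric. With $\Pb=\sqrt{P}$, Receiver $k\in[K]$ observes at time $t$
\begin{align}
Y_k(t)={\bf H}_k(t){\bf X}(t)+Z_k(t),\qquad {\bf H}_k(t)=\big(\Pb^{\alpha_{k1}}G_{k1}(t),\cdots,\Pb^{\alpha_{kK}}G_{kK}(t)\big).
\end{align}
Each entry of the input ${\bf X}(t)=(X_1(t),\cdots,X_K(t))^T$ has average power at most one over the block. The noise is i.i.d.\ standard Gaussian, with density $\varphi$. The messages $W_1,\cdots,W_K$ are uniform. The messages, the noise and the channel process are mutually independent.

\subsection{Bounded Density Assumption}
\begin{definition}[Bounded Density]
A family of random variables has bounded density if there is a constant $f_{\max}<\infty$ such that any $m$ of its members, conditioned on any finitely many others, have a joint density that is at most $f_{\max}^m$.
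\end{definition}

\subsection{Partial CSIT}
Each coefficient is the sum of an estimate and a scaled error,
\begin{align}
G_{kl}(t)=\hat{G}_{kl}(t)+\Pb^{-\beta_{kl}}\tilde{G}_{kl}(t),\qquad 0\leq\beta_{kl}\leq\alpha_{kl}.
\end{align}
The family of all $\hat{G}_{kl}(t),\tilde{G}_{kl}(t)$ has bounded density. For positive constants $\Delta_1,\Delta_2$ we have $|G_{kl}(t)|\geq\Delta_1$ and $|\hat{G}_{kl}(t)|,|\tilde{G}_{kl}(t)|\leq\Delta_2$. No independence or ergodicity is assumed. For a block of length $n$, let $\G$ denote all the estimates and errors in the block. The receivers know $\G$, whereas the codeword ${\bf X}^{[n]}$ is a function of the messages and the estimates only.

\subsection{GDoF}
Logarithms are natural. Put $L=\kappa\log\Pb$, and take $P$ large enough that $L\geq1$. A tuple $(d_1,\cdots,d_K)$ belongs to the GDoF region if there are achievable rates with $R_k(P)/L\to d_k$ as $P\to\infty$. The sum GDoF value $\mathcal{D}_\Sigma$ is the supremum of $\sum_kd_k$ over this region.

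The letter $C$ denotes positive constants that may change from line to line and never depend on $n$, $P$ or the code. Constants written $C_s$ may also depend on a parameter $s$. Let $A_k=\max_l\alpha_{kl}$. Since $Y_k$ has average power at most $CP^{A_k}$, the Gaussian maximum entropy bound gives, under any conditioning $U$,
\begin{align}
h(Y_k^{[n]}|U)\leq n(A_kL+C).\label{eq:gauss}
\end{align}

\section{Main Results}\label{sec:results}
\subsection{$K=2$ Users}
Write $\beta_k=\min(\beta_{k1},\beta_{k2})$ and $x^+=\max(x,0)$, and define
\begin{align}
p_1=\max_{l\in\{1,2\}}(\alpha_{1l}-\alpha_{2l}+\beta_2)^+,\qquad p_2=\max_{l\in\{1,2\}}(\alpha_{2l}-\alpha_{1l}+\beta_1)^+.\label{eq:p}
\end{align}

\begin{theorem}[\cite{DYJ}]\label{thm:two}
For all $0\leq\beta_{kl}\leq\alpha_{kl}$, the real or complex two user MISO BC has
\begin{align}
\mathcal{D}_\Sigma=\min(D_1,D_2),\qquad D_1=A_1+p_2,\quad D_2=A_2+p_1.
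\end{align}
\end{theorem}

Substituting (\ref{eq:p}) gives exactly the $D_1$ and $D_2$ of \cite{DYJ}. Two comments may help in reading the proof.
\begin{enumerate}
\item {\bf Role of $p_k$:} The number $p_1$ measures how much can be delivered to User 1 without being seen by User 2. In the outer bound it limits a difference of entropies. In the achievable scheme it is the received level of User 1's zero-forced stream.
\item {\bf One Uncertain Coefficient Suffices:} The bound $D_2$ is obtained by averaging over the less accurately known coefficient of User 2, with all other channel variables held fixed. This explains why only $\min(\beta_{21},\beta_{22})$ matters.
\end{enumerate}

\subsection{Extension to $K$ Users}
\begin{theorem}[\cite{DYJ}]\label{thm:K}
Let $\alpha_{kk}=1$, $\alpha_{kl}=\alpha$ for $k\neq l$, and $\beta_{kl}=\beta$ for all $k,l$, where $0\leq\beta\leq\alpha\leq1$. Then the real or complex $K$ user MISO BC has
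\begin{align}
\mathcal{D}_\Sigma=(\alpha-\beta)+K(1-\alpha+\beta).
\end{align}
\end{theorem}

\section{Proof of Theorem \ref{thm:two}}\label{sec:proof1}
\subsection{Outer Bound}
By symmetry it is enough to prove $d_1+d_2\leq A_2+p_1$. Label the antennas so that $\beta_2=\beta_{21}$, fix any code of length $n$, and set
\begin{align*}
h_k=h(Y_k^{[n]}|W_2,\G),\qquad k=1,2.
\end{align*}
These entropies are finite, being at least the noise entropy and at most (\ref{eq:gauss}). The task is to bound $h_1-h_2$.

\subsubsection{A Potential for the Codebook}
Let ${\bf X}'$ be the codeword obtained when $W_1$ is replaced by an independent copy $W_1'$, with $W_2$ and the estimates unchanged. Let $\E'$ denote the average over $W_1'$ alone. If Receiver $k$ tests the hypothesis ${\bf X}'$, it is left with the residual
\begin{align*}
e_k(t)=Y_k(t)-{\bf H}_k(t){\bf X}'(t)={\bf H}_k(t)\big({\bf X}(t)-{\bf X}'(t)\big)+Z_k(t).
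\end{align*}
With the notation $\br{z}=(1+|z|)^\kappa$, define
\begin{align}
Q=\E'\prod_{t=1}^n\frac{1}{\br{\Pb^{-p_1}e_1(t)}}\in(0,1],\qquad J=-\E\log Q.
\end{align}

\subsubsection{Bounding the Entropy at Receiver 1}
For $\epsilon>0$ we have $\int_\F\br{z}^{-1-\epsilon}dz\leq\pi/\epsilon$. Taking $\epsilon=1/L$, we see that
\begin{align*}
q(z)=\lambda\,e^{-p_1L}\,\br{\Pb^{-p_1}z}^{-1-1/L}
\end{align*}
is a probability density for some $\lambda\geq1/(\pi L)$. Hence $y^{[n]}\mapsto\E'\prod_tq\big(y(t)-{\bf H}_1(t){\bf X}'(t)\big)$ is a probability density determined by $(W_2,\G)$. Entropy is at most cross entropy (Gibbs' inequality), so
\begin{align}
h_1\leq-\E\log\E'\prod_{t=1}^nq(e_1(t))\leq n\big(p_1L+\log(\pi L)\big)+\Big(1+\frac1L\Big)J.\label{eq:rx1}
\end{align}
The second step is Jensen's inequality $\E'[V^{1+1/L}]\geq(\E'V)^{1+1/L}$, applied to the product $V$ in the definition of $Q$.

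\subsubsection{Bounding the Entropy at Receiver 2}
Consider one channel use and drop the index $t$. Let $u_l=\Pb^{\alpha_{2l}}(X_l-X_l')$ and $a=\Pb^{-\beta_2}u_1$. Then
\begin{align}
e_2=G_{21}u_1+G_{22}u_2+Z_2=a\tilde{G}_{21}+b,\label{eq:e2}
\end{align}
where $a$, $b$ and $e_1$ do not involve $\tilde{G}_{21}$. We let $\tilde{G}_{21}$ range over $|\tilde{G}_{21}|\leq\Delta_2$ and keep everything else fixed.

Since $|G_{22}|\geq\Delta_1$, equation (\ref{eq:e2}) gives $|u_2|\leq C(|u_1|+|e_2|+|Z_2|)$. Since $\alpha_{1l}-p_1\leq\alpha_{2l}-\beta_2$ by (\ref{eq:p}), it follows that
\begin{align*}
\Pb^{-p_1}|e_1|\leq C\Pb^{-\beta_2}(|u_1|+|u_2|)+|Z_1|\leq C\big(|a|+|e_2|+|Z_1|+|Z_2|\big).
\end{align*}
Therefore
\begin{align}
\br{\Pb^{-p_1}e_1}\leq C\br{a}\br{e_2}\br{Z_1}\br{Z_2}.\label{eq:tri}
\end{align}
The function $\psi(z)=\br{z}\varphi(z)$ is bounded and integrable, and $\br{a}\leq2(1+|a|^\kappa)$. Thus, for all $a,b\in\F$,
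\begin{align}
\br{a}\int_{|x|\leq\Delta_2}\psi(ax+b)\,dx\leq2\int_{|x|\leq\Delta_2}\sup\psi\,dx+2\int_\F\psi(z)\,dz\leq C,\label{eq:int}
\end{align}
because $|a|^\kappa$ is the Jacobian of $x\mapsto ax+b$. Multiply (\ref{eq:tri}) by $\varphi(e_2)$, integrate, and use (\ref{eq:int}) to get
\begin{align}
\int_{|\tilde{G}_{21}|\leq\Delta_2}\varphi(e_2)\,d\tilde{G}_{21}\leq\frac{C\br{Z_1}\br{Z_2}}{\br{\Pb^{-p_1}e_1}}.\label{eq:key}
\end{align}

Now return to the whole block. The conditional density of $Y_2^{[n]}$ given $(W_2,\G)$, evaluated at $Y_2^{[n]}$, is
\begin{align*}
F=\E'\prod_{t=1}^n\varphi(e_2(t)),\qquad\mbox{so that}\qquad h_2=-\E\log F.
\end{align*}
Let $\mathcal{R}$ consist of $W_1,W_2$, the noise, and all of $\G$ except $\tilde{G}_{21}^{[n]}$. Then $Q$ is a function of $\mathcal{R}$. Given $\mathcal{R}$, the density of $\tilde{G}_{21}^{[n]}$ is at most $f_{\max}^n$. After replacing the density by this bound, the integral over $\tilde{G}_{21}^{[n]}$ factors over $t$ for each value of $W_1'$. So (\ref{eq:key}) yields
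\begin{align*}
\E[F|\mathcal{R}]\leq C^n\,Q\prod_{t=1}^n\br{Z_1(t)}\br{Z_2(t)}.
\end{align*}
Dividing by $Q$ and averaging over the i.i.d.\ noise gives $\E[F/Q]\leq C^n$. By Jensen's inequality,
\begin{align}
J-h_2=\E\log\frac{F}{Q}\leq\log\E\frac{F}{Q}\leq nC.\label{eq:rx2}
\end{align}

\subsubsection{The GDoF Bound}
By (\ref{eq:rx2}) and (\ref{eq:gauss}) we have $J/L\leq nC$. Hence (\ref{eq:rx1}) and (\ref{eq:rx2}) combine into
\begin{align}
h_1-h_2\leq n(p_1L+\log L+C).\label{eq:diff}
\end{align}
Fano's inequality gives
\begin{align*}
nR_1&\leq I(W_1;Y_1^{[n]}|W_2,\G)+o(n)=h_1-h(Z_1^{[n]})+o(n),\\
nR_2&\leq I(W_2;Y_2^{[n]}|\G)+o(n)=h(Y_2^{[n]}|\G)-h_2+o(n).
\end{align*}
Add these, apply (\ref{eq:gauss}) and (\ref{eq:diff}), and let $n\to\infty$. The result is
\begin{align*}
R_1+R_2\leq(A_2+p_1)L+\log L+C,
\end{align*}
so $d_1+d_2\leq D_2$. \hfill$\square$

\subsection{Achievability}
\subsubsection{Rate Splitting}
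The following lemma is the usual rate splitting argument. We prove it because the channel process need not be ergodic, and we state it for $K$ users so that it also serves in Section \ref{sec:proof2}.

\begin{lemma}\label{lem:rs}
Suppose that for each $k\in[K]$ there are a number $p_k\in[0,A_k]$ and vectors ${\bf v}_k(t)$, determined by the estimates, with the following properties, where $\gamma_k(t)=\Pb^{-p_k}{\bf H}_k(t){\bf v}_k(t)$.
\begin{enumerate}
\item[(a)] $\|{\bf v}_k(t)\|$, $|\gamma_k(t)|$ and $|{\bf H}_j(t){\bf v}_k(t)|$ for $j\neq k$ are all at most $C$.
\item[(b)] If $p_k>0$, then $\E\prod_{t=1}^n|\gamma_k(t)|^{-\kappa s}\leq C_s^n$ for every $s\in(0,1)$.
\end{enumerate}
Then each User $k$ can be given $p_k$ GDoF, and a further $d_0=\min_k(A_k-p_k)$ GDoF can be divided among the users in any way.
\end{lemma}

\noindent{\it Proof.}
Draw independent i.i.d.\ standard Gaussian codebooks for a common stream ${\bf S}_0(t)\in\F^K$ and for private streams $S_k(t)\in\F$. For a small constant $c>0$, send
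\begin{align*}
{\bf X}(t)=c\Big({\bf S}_0(t)+\sum_{k=1}^K{\bf v}_k(t)S_k(t)\Big).
\end{align*}
By (a) and the law of large numbers, the block energy exceeds $n$ with vanishing probability. In that event send zero and count an error.

Receiver $k$ decodes ${\bf S}_0$, subtracts it, and decodes $S_k$, each time treating the remaining streams as noise. By the union bound we may analyze the second step as if the subtraction were correct. Given $\G$, and over the random codebooks, the effective noise in each step is Gaussian, independent across time, and independent of the codebook being decoded. By (a) and $\|{\bf H}_k(t)\|\geq\Delta_1\Pb^{A_k}$, its signal-to-noise ratio satisfies
\begin{align*}
\rho(t)\geq P^{d}|\gamma(t)|^2/C,
\end{align*}
with $(d,\gamma)=(d_0,1)$ in the first step and $(d,\gamma)=(p_k,\gamma_k)$ in the second.

A stream with $d=0$ carries no message. For the others, the Bhattacharyya bound \cite[Ch.~5]{Gallager}, averaged over two independent Gaussian codewords, bounds the pairwise error probability given $\G$ by $\prod_t(1+\rho(t)/2)^{-\kappa/2}$. Using $1+x\geq x^s$ and (b), a stream of rate $R$ has error probability at most
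\begin{align*}
e^{nR}\,\E\prod_{t=1}^n\big(\rho(t)/2\big)^{-\kappa s/2}\leq e^{n(R-sdL)}C_s^n.
\end{align*}
Thus some choice of codebooks supports the rates $(sdL-C_s)^+$ on all streams simultaneously. Let $s\uparrow1$ slowly enough as $P\to\infty$. Every receiver decodes the common stream, so its rate can be assigned arbitrarily. \hfill$\square$

\medskip
To check (b) we will use, for $s\in(0,1)$ and $a\neq0$,
\begin{align}
\int_{|x|\leq\Delta_2}|ax+b|^{-\kappa s}dx\leq C_s|a|^{-\kappa s}.\label{eq:small}
\end{align}
This holds because $|z|^{-\kappa s}$ is integrable on the unit ball of $\F$ and at most one outside it.

\subsubsection{The Precoder}
Take $p_1,p_2$ from (\ref{eq:p}). At each time let
\begin{align*}
{\bf v}_1=\Pb^{\beta_2}\begin{bmatrix}\Pb^{-\alpha_{21}}\hat{G}_{22}\\-\Pb^{-\alpha_{22}}\hat{G}_{21}\end{bmatrix},\qquad
{\bf v}_2=\Pb^{\beta_1}\begin{bmatrix}\Pb^{-\alpha_{11}}\hat{G}_{12}\\-\Pb^{-\alpha_{12}}\hat{G}_{11}\end{bmatrix}.
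\end{align*}
We verify the hypotheses of Lemma \ref{lem:rs} for User 1; User 2 is symmetric. Since $\beta_2\leq\beta_{2l}\leq\alpha_{2l}$, the vector ${\bf v}_1$ is bounded and $p_1\leq A_1$. Moreover,
\begin{align*}
{\bf H}_2{\bf v}_1&=\Pb^{\beta_2-\beta_{21}}\tilde{G}_{21}\hat{G}_{22}-\Pb^{\beta_2-\beta_{22}}\tilde{G}_{22}\hat{G}_{21},\\
{\bf H}_1{\bf v}_1&=\Pb^{\alpha_{11}-\alpha_{21}+\beta_2}G_{11}\hat{G}_{22}-\Pb^{\alpha_{12}-\alpha_{22}+\beta_2}G_{12}\hat{G}_{21}.
\end{align*}
The exponents in the first line are at most $0$ and those in the second are at most $p_1$, which proves (a). If $p_1>0$, one exponent in the second line equals $p_1$, say the first after relabeling the antennas. Then $\gamma_1(t)$ is affine in $\hat{G}_{22}(t)$ with slope $G_{11}(t)$, of modulus at least $\Delta_1$. Condition on all of $\G$ except $\hat{G}_{22}^{[n]}$, bound the density by $f_{\max}^n$, and apply (\ref{eq:small}) at each $t$. This proves (b).

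Lemma \ref{lem:rs} now gives
\begin{align*}
\mathcal{D}_\Sigma\geq p_1+p_2+\min(A_1-p_1,A_2-p_2)=\min(D_1,D_2),
\end{align*}
and Theorem \ref{thm:two} is proved. \hfill$\square$

\medskip
\noindent{\it Remark.} The whole GDoF region (cf.\ \cite{DYJ18}) follows as well. It consists of the pairs with $0\leq d_k\leq A_k$ and $d_1+d_2\leq\min(D_1,D_2)$. The bounds $d_k\leq A_k$ come from Fano's inequality and (\ref{eq:gauss}). Given such a pair, put $r_1=(d_1+d_2-A_2)^+$ and $r_2=(d_1+d_2-A_1)^+$. Then $r_k\leq\min(p_k,d_k)$ and $d_1+d_2-r_1-r_2\leq\min_k(A_k-r_k)$. So Lemma \ref{lem:rs}, with levels $r_k$ and vectors $\Pb^{r_k-p_k}{\bf v}_k$, achieves $(d_1,d_2)$.

\section{Proof of Theorem \ref{thm:K}}\label{sec:proof2}
Let $p=1-\alpha+\beta\in[0,1]$. We must show that $\mathcal{D}_\Sigma=1+(K-1)p$.

\subsection{Outer Bound}
Write $U_k=(W_k,\cdots,W_K,\G)$. For $2\leq k\leq K$ we claim that
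\begin{align}
h(Y_{k-1}^{[n]}|U_k)-h(Y_k^{[n]}|U_k)\leq n(pL+\log L+C).\label{eq:diffK}
\end{align}
Repeat the proof of (\ref{eq:diff}) with Receivers $k-1,k$ in place of Receivers $1,2$, with $p$ in place of $p_1$, and with ${\bf X}'$ obtained by redrawing $W_1,\cdots,W_{k-1}$. The only change is that we average over all $K$ errors $\tilde{G}_{k1}(t),\cdots,\tilde{G}_{kK}(t)$ of User $k$. Their joint conditional density over the block is at most $f_{\max}^{Kn}$.

At one channel use, $e_k=\sum_la_l\tilde{G}_{kl}+b$, where $a_l=\Pb^{\alpha_{kl}-\beta}(X_l-X_l')$, and none of $a_l,b,e_{k-1}$ involves these errors. Let $a$ be an $a_l$ of largest modulus. Since $\alpha_{k-1,l}-p\leq\alpha_{kl}-\beta$, we have
\begin{align*}
\Pb^{-p}|e_{k-1}|\leq C|a|+|Z_{k-1}|,
\end{align*}
which implies the counterpart of (\ref{eq:tri}). Integrate by (\ref{eq:int}) over the error that multiplies $a$, and then over the bounded ranges of the other $K-1$ errors. This gives the counterpart of (\ref{eq:key}), and (\ref{eq:diffK}) follows as before.

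With $U_{K+1}=\G$, Fano's inequality gives $nR_k\leq h(Y_k^{[n]}|U_{k+1})-h(Y_k^{[n]}|U_k)+o(n)$. Summing over $k$,
\begin{align*}
n\sum_{k=1}^KR_k\leq h(Y_K^{[n]}|\G)+\sum_{k=2}^K\Big(h(Y_{k-1}^{[n]}|U_k)-h(Y_k^{[n]}|U_k)\Big)-h(Z_1^{[n]})+o(n).
\end{align*}
By (\ref{eq:gauss}) and (\ref{eq:diffK}), $\mathcal{D}_\Sigma\leq1+(K-1)p$.

\subsection{Achievability}
At each time let ${\bf B}$ be the matrix with entries $\Pb^{\alpha_{kl}-1}\hat{G}_{kl}$. Let ${\bf v}_k$ be $\Pb^{\beta-\alpha}$ times the $k$th column of the adjugate $\adj{\bf B}$. This vector is bounded. For $j\neq k$ it is annihilated by row $j$ of ${\bf B}$, so
\begin{align*}
{\bf H}_j{\bf v}_k=\sum_{l=1}^K\Pb^{\alpha_{jl}-\alpha}\tilde{G}_{jl}\,(\adj{\bf B})_{lk}.
\end{align*}
The terms with $l\neq j$ are bounded. So is the term with $l=j$, because each product in the cofactor $(\adj{\bf B})_{jk}$ contains an off-diagonal entry of ${\bf B}$, of modulus at most $\Delta_2\Pb^{\alpha-1}$. Next, $\gamma_k=\Pb^{-p}{\bf H}_k{\bf v}_k=\det{\bf M}$, where ${\bf M}$ is ${\bf B}$ with row $k$ replaced by $\Pb^{-1}{\bf H}_k$. The entries of ${\bf M}$ are bounded, so (a) holds with $p_k=p$.

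Each diagonal estimate $\hat{G}_{ll}$ enters ${\bf M}$ only in position $(l,l)$, with coefficient one. Hence $\det{\bf M}$ is affine in $\hat{G}_{11}$, and its slope is the minor obtained by deleting the first row and column, which has the same form. Applying (\ref{eq:small}) successively to $\hat{G}_{11},\cdots,\hat{G}_{KK}$ bounds the integral of $|\det{\bf M}|^{-\kappa s}$ over these variables by $C_s^K$. Given the rest of $\G$, the diagonal estimates of the block have density at most $f_{\max}^{Kn}$, so (b) holds too. Lemma \ref{lem:rs} gives $\mathcal{D}_\Sigma\geq Kp+(1-p)=1+(K-1)p$. \hfill$\square$

\section{Conclusion}
The GDoF characterizations of \cite{DYJ} can be proved without leaving the Gaussian channel. The bounded density assumption enters the outer bound once, through the scalar estimate (\ref{eq:key}), and the remaining steps are the inequalities of Gibbs, Jensen and Fano. The exponents $p_k$ that appear there also determine a single optimal precoder. It would be interesting to know whether a similar potential shortens the proofs of the sum-set inequalities \cite{Sumset}, and whether the $\log L$ term in (\ref{eq:diff}) is necessary.

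\end{document}
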